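\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\sg}{\sqrt{\gamma}}
\newcommand{\tr}{\text{tr}\,}
\newcommand{\diag}{\text{diag}}
\newcommand{\HH}{{\cal H}}
\newcommand{\PP}{{\cal P}}
\newcommand{\CC}{{\cal C}}
\newcommand{\Lie}{\text{\pounds}}
\newcommand{\head}[1]{\medskip\noindent{\bf\slshape #1}}

\begin{document}
\title{Lorentz Breaking Bigravity with Positive Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a covariant theory of two metrics and a non-propagating
clock field, whose Lorentz breaking flat vacuum carries a massless and
a massive graviton with two polarizations each. Berezhiani, Comelli,
Nesti and Pilo found this spectrum at the linearized level; we show
that in their theories the underlying constraints are lost at the next
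order. In the new theory the constraints are exact and do not
degenerate at the vacuum. Four degrees of freedom propagate
non-perturbatively, and the massless limit is smooth. The total
energy, surface terms included, is non-negative for fields of any
amplitude and vanishes only in the vacuum. For any graviton mass, the
smooth spherical solutions and all the post-Newtonian parameters are
those of General Relativity.
\end{abstract}

\maketitle

The problem of giving a mass to the graviton goes back to Fierz and
Pauli~\cite{PF}. Their theory does not reduce to General Relativity
(GR) in the massless limit~\cite{DIS}, and its interactions become
strong at a low scale~\cite{NGS}. Boulware and Deser found two more
obstacles at the nonlinear level: an additional mode, and an energy
with no lower bound~\cite{BD}. The first has been overcome in Lorentz
invariant massive gravity and bigravity~\cite{DRGT,HR}, with a cutoff
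$(m_g^2M_P)^{1/3}$ (see~\cite{REV} for the present status). The second
is less understood. In the theory of~\cite{DRGT} negative energies
occur, and positivity for smooth asymptotically flat data is a
conjecture supported by spherical examples~\cite{VOL}. Lorentz
breaking (LB) leaves more room~\cite{RUB}. The cutoff can be raised to
$(m_gM_P)^{1/2}$~\cite{CNP1}, and the bulk Hamiltonian can be made
non-negative~\cite{GG,CNP1}, though this does not fix the sign of the
surface term.

Berezhiani, Comelli, Nesti and Pilo (BCNP) showed that two metrics
coupled by a potential can break Lorentz symmetry spontaneously,
through a flat vacuum with two different light cones~\cite{BCNP}. At
the linearized level only tensors propagate there, and a symmetry can
protect the Newtonian potentials. Nonlinear theories with only tensor
modes were later found, with one metric~\cite{CNP2,MTMG} and with
two~\cite{MTBG}. The last of these, the minimal theory of bigravity
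(MTBG), is the closest to the present work. It was designed for
cosmology, and on the BCNP vacuum its constraints degenerate, as we
recall below. We know of no positive energy theorem for it.

In this letter we give a nonlinear theory of the BCNP phase, with
constraints that are non-degenerate at the vacuum and with positive
total energy. To our knowledge no theory with a massive graviton was
shown to have both properties (see table~\ref{tab}).

Take two metrics $g_{a\,\mu\nu}$, $a=1,2$, each minimally coupled to
its own matter, and a scalar $\phi$ whose gradient is timelike for
both. Define $N_a=(-g_a^{\mu\nu}\de_\mu\phi\,\de_\nu\phi)^{-1/2}$, the
unit normals $n_{a\mu}=-N_a\de_\mu\phi$, and their expansions
$\theta_a=\nabla^{(a)}_\mu n_a^\mu$. The action is
\be
\label{action}
S=\!\int\! d^4x\Big\{\sum_a\sqrt{g_a}
\Big[M_a^2\big(R_a+\tfrac23\theta_a^2\big)+{\cal L}_a\Big]-U\Big\},
\ee
with $M_1^2=(16\pi G)^{-1}$ and
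\be
\label{U}
\begin{split}
U&=\Lambda^4\Big(\frac{\sqrt{g_1}}{N_1}\,y^{3/2}
   -\frac{\sqrt{g_2}}{N_2}\Big),\\
y&=\tfrac13\,(g_1^{\mu\nu}+n_1^\mu n_1^\nu)\,g_{2\,\mu\nu}\,.
\end{split}
\ee
It is invariant under diffeomorphisms (diffs) acting on all fields
together. The equation for $\phi$ thus follows from the others, and we
set $\phi=t$. Then $N_a$ are the lapses; we call $\beta_a^i$ the
shifts and $\g_{a\,ij}$ the spatial metrics.

Several ingredients are borrowed. The $\theta^2$ term gives the
kinetic term of Ho\v{r}ava gravity at its conformal point, which is
known to enforce maximal slicing~\cite{BR}. Imposing a gauge condition
as a constraint before deforming GR is the strategy of~\cite{ALM}.
Potentials independent of lapse and shift were studied
in~\cite{CNP2}, and the expression (\ref{U}) is familiar from the
theory of quasiconformal maps~\cite{IM}. The positive mass theorem was
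applied to maximal slices of massless LB theories in~\cite{GJ}.

\head{The vacuum.}
Write $Y=\g_1^{-1}\g_2=(\det Y)^{1/3}e^{\ell}$. The traceless matrix
$\ell$ has real eigenvalues, and it measures the mismatch between the
two conformal geometries. Since $y=\tr Y/3$,
\be
\label{Upos}
\begin{split}
U&=\Lambda^4\sqrt{\g_2}\,\Big[\big(\tfrac13\tr e^\ell\big)^{3/2}-1\Big]\\
 &=\tfrac14\Lambda^4\sqrt{\g_2}\;\tr\ell^2+O(\ell^3)\,.
\end{split}
\ee
By the inequality of arithmetic and geometric means $U\ge0$, with
equality only for $\ell=0$. The stresses
$Q_a^{ij}=\de U/\de\g_{a\,ij}$ are
\be
\label{Q}
\begin{split}
Q_1^{ij}&=-\tfrac12\Lambda^4\sqrt{\g_1\,y}\;
          (Y^i{}_k-y\,\delta^i_k)\,\g_1^{kj}\,,\\
Q_2^{ij}&=\tfrac12\Lambda^4\big(\sqrt{\g_1\,y}\;\g_1^{ij}
          -\sqrt{\g_2}\;\g_2^{ij}\big)\,.
\end{split}
\ee
Both vanish at $\ell=0$, and $Q_1^{ij}$ vanishes only there. Their
traces $Q_a=\g_{a\,ij}Q_a^{ij}$ are
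\be
\label{traces}
Q_1=0\,,\qquad Q_2=\tfrac32\,U\ge0\,.
\ee
The first relation expresses the invariance of $U$ under local Weyl
rescalings of $\g_1$.

It follows that the BCNP background
\be
\label{vac}
\bar g_1=\diag(-1,1,1,1),\quad
\bar g_2=\omega^2\diag(-c^2,1,1,1)
\ee
is a solution. Here $\omega,c>0$ are integration constants, and we
have set both cosmological terms to zero.

Let $g_1=\bar g_1+h_1$, $g_2=\bar g_2+\omega^2h_2$ and $h=h_2-h_1$.
From (\ref{Upos}) the mass term is
\be
\label{mass}
L_{mass}=-\tfrac14\lambda_2\big(h_{ij}h_{ij}-\tfrac13h_{ii}h_{jj}\big),
\quad\lambda_2=\Lambda^4\omega^3 .
\ee
In the notation of~\cite{BCNP} this is the case $\lambda_{0,1,4}=0$,
$\lambda_2=3\lambda_3$, which has no linearly growing potential. The
transverse traceless (TT) parts $\chi_a$ of $h_a$ obey
\be
\label{tensor}
\begin{split}
M_1^2\,(k_0^2-k^2)\,\chi_1&=\lambda_2\,(\chi_1-\chi_2)\,,\\
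\kappa M_1^2\,(k_0^2-c^2k^2)\,\chi_2&=\lambda_2\,(\chi_2-\chi_1)\,,
\end{split}
\ee
with $\kappa=\omega^2M_2^2/(cM_1^2)$. These are the BCNP equations.
They describe two oscillating gravitons, one massless and one with
$m_g^2=(1+\kappa^{-1})\lambda_2/M_1^2$.

\head{Degenerate constraints.}
Let us see why the earlier constructions are not sufficient on this
vacuum. The BCNP interaction is $-4(g_1g_2)^{1/4}V(X)$, with
$X=g_1^{-1}g_2$ and $\bar V=\bar V'=0$. Its spectrum rests on the
absence of a term quadratic in the shifts when $c\neq1$.

Take at one point $g_1=\bar g_1$ and
$g_2=-x_0dt^2+\sum_ix_i(dz^i+v_idt)^2$, and let
$V_\mu=\de V/\de\ln x_\mu$ at $v=0$. By reflection symmetry the
expansion in the relative shift $v$ starts with a sum of terms
$v_i^2$, so we may take $v$ along the axis $i$. The corresponding
$2\times2$ block of $X$ has determinant $x_0x_i$ and trace
$x_0+x_i-x_iv_i^2$. Its eigenvalues therefore move by
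$\delta\ln x_i=-\delta\ln x_0=x_iv_i^2/(x_0-x_i)$, and
\be
\delta V=\sum_i\frac{V_i-V_0}{x_0-x_i}\,x_i\,v_i^2+O(v^4)\,.
\ee
Now switch on a small shear: $x_0=\omega^2c^2$ and
$x_i=\omega^2e^{\epsilon d_i}$, with $\sum_id_i=0$. Only the tensor
mass $\lambda_2$ contributes at first order, giving
$4(\bar g_1\bar g_2)^{1/4}(V_i-V_0)=\lambda_2\epsilon d_i/2$. The
Lagrangian thus contains
\be
\label{cubic}
\sum_i\Big[\frac{\lambda_2\,\epsilon\,d_i}{2(1-c^2)}
+O(\epsilon^2)\Big]v_i^2\,.
\ee
At the vacuum the Hessian in lapses and shifts has rank at most one.
By (\ref{cubic}) the rank is at least three for arbitrarily small
$\epsilon$, if all $d_i\neq0$. Hence, \emph{for every smooth $V(X)$
with $m_g\neq0$, the relative shift ceases to impose constraints
arbitrarily close to the LB vacuum}. This agrees with the generic
count of eight degrees of freedom (DoF)~\cite{DK}. A similar effect is
known in cosmology~\cite{COS}.

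In MTBG the constraints are exact, but a different degeneracy occurs.
By eqs.~(23)--(25) of~\cite{MTBG}, a biflat vacuum with $c\ne1$
requires the quantity called $\Gamma_1$ there to vanish. The two added
scalar constraints are built from eq.~(13) of that paper. They are then
sums of products of two factors that vanish on the background, so they
have no linear term.

We call a configuration \emph{regular} if the matrix of Poisson
brackets among the constraints, gauge generators excluded, is
invertible there. Both degeneracies above are failures of regularity.

\begin{table}
\begin{tabular}{l|c|c|c}
Theory & DoF & Regular & Energy\\
\hline\hline
Lorentz invariant~\cite{DRGT} & 5 & yes & see~\cite{VOL}\\
LB potentials~\cite{CNP1} & 5 & yes & bulk part $\ge0$\\
Eq.~(\ref{action}), $g_2$ frozen & 2 & yes & total $\ge0$\\
\hline
BCNP, $c\ne1$~\cite{BCNP} & 8 (generic) & no & --\\
MTBG, $c\ne1$~\cite{MTBG} & 4 & no & --\\
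Eq.~(\ref{action}), any $c$ & 4 & yes & total $\ge0$\\
\hline
\end{tabular}
\caption{Theories with one (top) and two (bottom) dynamical metrics.
The DoF are counted nonlinearly, and regularity refers to the flat
vacuum. A dash means that we know of no positivity result.}
\label{tab}
\end{table}

\head{Canonical analysis.}
We consider smooth fields on $\mathbb R^3$ approaching (\ref{vac}).
Let $\sigma_{a\,ij}$ be the traceless part of the extrinsic curvature,
whose trace is $\theta_a$. For some $\frac12<\tau<1$ we require
\be
\label{fall}
g_a-\bar g_a,\ \theta_a=O(r^{-\tau}),\qquad
\sigma_a,\ \ell=O(r^{-1-\tau}),
\ee
and matter stress tensors of order $r^{-2-2\tau}$. Decay is meant in
weighted Sobolev norms, with one more power of $1/r$ for each spatial
derivative. The matter energy density $\rho_a$ and the trace $s_a$ of
the spatial stress are assumed to satisfy
\be
\label{ec}
\rho_a\ge0\,,\qquad\rho_a+s_a\ge0\,,
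\ee
as implied by the weak and strong energy conditions. No field is
assumed to be small. We omit the label $a$ in equations that hold in
each sector.

We need one standard result~\cite{ELL}. Let $A$ be a second order
operator with positive definite principal symbol. Suppose that its
coefficients of order $j$ differ by $O(r^{j-2-\tau})$ from those of a
homogeneous elliptic operator $\bar A$ with constant coefficients.
Then $A$ is Fredholm from fields $O(r^{-\tau})$ to fields
$O(r^{-2-\tau})$, and $\bar A$ is invertible. The linear interpolation
between $A$ and $\bar A$ obeys the same hypotheses, so $A$ has index
zero. It is therefore invertible whenever its kernel is trivial.

Up to a total derivative, $\sqrt g\,R$ equals
$N\sg\,(\sigma^2-\frac23\theta^2+{}^3\!R)$, where
$\sigma^2=\sigma_{ij}\sigma^{ij}$. Thus $\theta$ cancels in
(\ref{action}), and the momenta $\pi^{ij}=M^2\sg\,\sigma^{ij}$ obey
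the primary constraint $\pi\equiv\g_{ij}\pi^{ij}=0$. Up to surface
terms the Hamiltonian is
\be
\label{H}
H=\sum_a\big(\HH_a[N_a]+\PP_a[\beta_a]+\pi_a[u_a]\big)+W\,,
\ee
where $W=\int d^3x\,U$, square brackets denote smearing, and $u_a$ are
multipliers. The momentum constraint $\PP_a[\xi]$ generates the Lie
derivative $\Lie_\xi$ on sector $a$, and
\be
\label{HH}
\HH=\frac{\pi^{ij}\pi_{ij}-\frac12\pi^2}{M^2\sg}
-M^2\sg\;{}^3\!R+\sg\,\rho\,.
\ee
The coefficient of $\pi^2$ can be chosen freely by shifting $u$. Since
$U$ contains no lapse or shift, \emph{all eight constraints of the two
copies of GR are unchanged}, and their mutual brackets vanish weakly.
The equations of motion (EoM) are
\be
\label{eom}
\begin{split}
\dot\g_{ij}&=2N\sigma_{ij}+u\,\g_{ij}+\Lie_\beta\g_{ij}\,,\\
\dot\pi^{ij}&=(\dot\pi^{ij})_{GR}-u\,\pi^{ij}-Q^{ij}\,,
\end{split}
\ee
so that $u=\frac23N\theta$. Where $u$ and $Q^{ij}$ vanish, these are
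the Einstein equations in maximal slicing. We now impose that the
constraints are preserved in time.

\paragraph{Scalars}
The constraint $\pi[f]$ generates $\delta\g_{ij}=f\g_{ij}$ and
$\delta\pi^{ij}=-f\pi^{ij}$. The kinetic term in (\ref{HH}) changes by
$-\frac32f$ times itself, while
\be
\begin{split}
\delta(\sg\;{}^3\!R)&=\sg\,\big(\tfrac12f\;{}^3\!R-2\Delta f\big),\\
\delta(\sg\,\rho)&=-\tfrac12\sg\,f\,s\,.
\end{split}
\ee
On the constraint surface
\be
\label{R3}
{}^3\!R=\sigma^2+\rho/M^2\,.
\ee
Adding the three variations and using (\ref{R3}), we find
\be
\label{D}
\begin{split}
&\{\HH[n],\pi[f]\}\approx-2M^2\!\int\!\sg\;n\,Df\,,\\
&D=-\Delta+q\,,\qquad q=\sigma^2+\frac{\rho+s}{4M^2}\ge0\,.
\end{split}
\ee
We also have $\{W,\pi[f]\}=\int fQ$ and
$\{W,\HH[n]\}\approx2\int n\,\sigma_{ij}Q^{ij}$. The conditions
$\dot\pi=0$ and $\dot\HH=0$ therefore read
\begin{align}
2M^2\sg\;DN&=Q\,,\label{lapse}\\
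M^2\sg\;Du&=-\sigma_{ij}Q^{ij}\,.\label{u}
\end{align}
By the maximum principle $D$ has no decaying zero mode, so it is
invertible. Hence (\ref{lapse}) and (\ref{u}) determine $N_a$ and
$u_a$ uniquely, given the limits $\bar N_1=1$ and $\bar N_2=\omega c$.
Moreover $DN\ge0$ by (\ref{traces}), and the strong maximum principle
gives $N_a>0$ everywhere. The gradient of $\phi$ is thus timelike, as
was assumed.

Notice the role of the $\theta^2$ terms. Without them $u$ is absent,
and (\ref{u}) turns into the constraint that the extrinsic curvature
be orthogonal to $Q^{ij}$. This has no linear term in flat space. It
is the situation of the potentials with two DoF in~\cite{CNP2}.

\paragraph{Vectors}
The sum $\PP_1+\PP_2$ generates the common spatial diffs and is first
class. Preserving $\PP_2$ gives three secondary constraints,
\be
\label{C}
\CC[\xi]\equiv\!\int\! Q_2^{ij}\Lie_\xi\g_{2\,ij}
=-\!\int\! Q_1^{ij}\Lie_\xi\g_{1\,ij}=0\,,
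\ee
where the two forms agree because $W$ is invariant under the common
diffs. Thus each $Q_a^{ij}$ is divergence free with respect to its own
metric. Together with (\ref{traces}), this shows that $Q_1^{ij}$ is an
exact TT tensor density.

Eq.~(\ref{C}) says that the identity is a critical point of
$\Psi\mapsto W[\g_1,\Psi^*\g_2]$ among the diffs $\Psi$. The bracket
$\{\CC[\eta],\PP_2[\xi]\}\approx\langle\eta,J\xi\rangle$ is the
Hessian at this point, so it can be computed along any path. We take
$\Psi_\epsilon=\exp(\epsilon\xi)$ along the geodesics of $\g_2$, with
$\xi$ of compact support. The term $\int\!\sqrt{\g_2}$ is unchanged,
and the equation of geodesic deviation gives
\be
\begin{split}
y'&=\tfrac23\,\g_1^{ij}\nabla_i\xi_j\,,\\
y''&=\tfrac23\,\g_1^{ij}\big(\nabla_i\xi^k\nabla_j\xi_k
      -R_{ikjl}\,\xi^k\xi^l\big)\,.
\end{split}
\ee
Here primes are derivatives at $\epsilon=0$. The connection, the
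curvature and the lowering of indices are those of $\g_2$. Therefore
\be
\label{J}
\begin{split}
\langle\xi,J\xi\rangle=\Lambda^4\!\int\!&\sqrt{\g_1\,y}\,\Big[
\frac1{3y}\big(\g_1^{ij}\nabla_i\xi_j\big)^2\\
&+\g_1^{ij}\big(\nabla_i\xi^k\nabla_j\xi_k
-R_{ikjl}\,\xi^k\xi^l\big)\Big].
\end{split}
\ee
The derivative terms are positive definite for \emph{all} $\g_1$ and
$\g_2$. So $J$ is always elliptic, with index zero and a finite
dimensional kernel. Since $\tau>\frac12$, we may integrate by parts
for $\xi=O(r^{-\tau})$, and the kernel is seen to be trivial in two
cases.

(i) If $\g_2$ is flat and $\g_1$ is arbitrary, (\ref{J}) vanishes only
for constant $\xi$. A decaying zero mode must then be zero.

(ii) If $\ell=0$, with arbitrary curvature, (\ref{Upos}) gives
$\langle\xi,J\xi\rangle=\frac12\Lambda^4\int\!\sqrt{\g_2}\,|L\xi|^2$,
where $L\xi$ is the traceless part of $\Lie_\xi\g_2$. Thus $J$ is the
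minimal distortion operator of~\cite{SY}. Its zero modes are conformal
Killing vectors, and an asymptotically flat metric has none that
vanish at infinity~\cite{COM}.

Invertibility is an open condition, so it holds in a neighbourhood of
both families. The condition $\dot\CC=0$ has the form
$J(\beta_2-\beta_1)=F$. The source $F=O(r^{-2-\tau})$ comes from the
first two terms of $\dot\g_a$ in (\ref{eom}), which are already known.
Wherever $J$ is invertible this fixes the relative shift, and the
Dirac procedure ends. By (\ref{eom}) the time derivatives of $\g_a$,
$\sigma_a$ and $\ell$ respect (\ref{fall}), because $u_a$ does not
enter $\dot\ell$.

\paragraph{Tensors}
The bracket matrix of the ten constraints
$(\CC,\HH_a,\pi_a,\PP_2)$ is block triangular. Indeed, consider
$\CC[\eta]+\sum_a(\HH_a[n_a]+\pi_a[f_a])+\PP_2[\xi]$. Its bracket with
$\PP_2$ involves only $J\eta$. Once $\eta$ is known, its brackets with
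$\pi_a$ and $\HH_a$ give $D_an_a$ and $D_af_a$. Finally its bracket
with $\CC$ gives $J\xi$. The matrix is thus invertible exactly when
$J$ is, and in that case
\be
\text{DoF}=\tfrac12\,(24-2\cdot3-10)=4\,.
\ee
We have shown that \emph{the theory has four gravitational DoF on an
open set of regular configurations, which contains the vacuum, all
data with $\ell=0$, and all data with flat $\g_2$}. Outside this set
only finitely many multipliers are undetermined at a given time, so no
further local DoF appears.

One can also freeze $g_2=\bar g_2$ and drop its EoM. This gives a
theory of a single massive graviton, with the eight constraints
$(\CC,\HH_1,\pi_1,\PP_1)$. Case (i) then shows that \emph{every}
configuration is regular, with $(12-8)/2=2$ DoF.

The propagation of short waves follows in the same way. Perturb any
solution, outside matter, with large wave number $k$,
$\delta\g_a=O(1)$ and $\delta\sigma_a=O(k)$. Eqs.~(\ref{lapse}) and
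(\ref{u}) give $\delta N,\delta u=O(1/k)$. At leading order the
constraints $\pi$ and $\PP$ make $\delta\sigma_a$ TT, and $\HH$ makes
$\delta\g_a$ TT up to a term $\Lie_{\xi_a}\g_a$. The constraint $\CC$
fixes $\xi_2-\xi_1$, since the symbol of $J$ is invertible, and the
common part is gauge. In (\ref{eom}) $\delta Q^{ij}=O(1)$, while the
curvature term is $O(k^2)$. With $\de_\perp=N^{-1}(\de_t-\beta^i\de_i)$
the TT parts obey
\be
\de_\perp\delta\g=2\,\delta\sigma\,,\qquad
\de_\perp\delta\sigma=-\tfrac12k^2\delta\g\,.
\ee
Two polarizations therefore travel on the light cone of each metric,
and there is no gradient instability.

\head{Positive energy.}
As in GR, (\ref{H}) must be supplemented by surface terms. On the
constraint surface its value is then
\be
\label{E}
\begin{split}
E&=E_1+\omega c\,E_2+W\,,\\
E_a&=M_a^2\oint_\infty(\de_j\g_{a\,ij}-\de_i\g_{a\,jj})\,dS^i\,,
\end{split}
\ee
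where each ADM energy $E_a$ is computed in coordinates with
$\g_{a\,ij}\to\delta_{ij}$. All three terms are finite, because $U$
and ${}^3\!R_a$ are $O(r^{-2-2\tau})$.

Let us check directly that $E$ is conserved. In $\dot\g_{ij}$ only the
term $u\g_{ij}$ decays slowly enough to contribute to the surface
integral, so $\dot E_a=-2M_a^2\oint\de_iu_a\,dS^i$. Green's identity
and eqs.~(\ref{lapse}), (\ref{u}) give, in each sector,
\be
\label{flux}
\begin{split}
\bar N_a\dot E_a&=2M^2\!\int\!\sg\,\big(N\,Du-u\,DN\big)\\
&=-\!\int\! Q^{ij}\big(2N\sigma_{ij}+u\g_{ij}\big)
=-\!\int\! Q^{ij}\dot\g_{ij}\,.
\end{split}
\ee
The last step uses (\ref{C}), and the discarded boundary terms are
$O(r^{1-2\tau})$. Summed over $a$, the right side is $-\dot W$. Hence
$\dot E=0$.

We now use the Riemannian positive mass theorem~\cite{PMT}. It states
that a complete asymptotically flat three-metric, with decay rate
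$\tau>\frac12$ and integrable scalar curvature ${}^3\!R\ge0$, has
non-negative ADM energy, which vanishes only for Euclidean space. The
mass term does not enter (\ref{R3}), so both $\g_1$ and $\g_2$ satisfy
these hypotheses. Thus $E_1,E_2\ge0$, and by (\ref{Upos})
\be
\label{bound}
E\;\ge\;\Lambda^4\!\int\!\sqrt{\g_2}\,
\Big[\big(\tfrac13\tr e^\ell\big)^{3/2}-1\Big]\;\ge\;0\,.
\ee
Suppose that $E=0$. Then both metrics are flat, and (\ref{R3}) gives
$\sigma_a=0$ and $\rho_a=0$. Also $W=0$, so $\g_2=\Omega^4\g_1$. Since
both scalar curvatures vanish, $\Omega$ is harmonic; being bounded, it
is constant.

Summarizing, \emph{for all data obeying the constraints, (\ref{fall})
and $\rho_a\ge0$, the conserved energy is non-negative, and it
vanishes only for the data of the vacuum (\ref{vac})}. The proof uses
neither small fields nor the invertibility of $J$, and it applies also
with $g_2$ frozen. By (\ref{bound}), the initial energy controls the
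integrated mismatch of the two conformal geometries for as long as the
solution exists.

\head{Massless limit.}
The scale $\Lambda$ appears in the constraints only as an overall
factor of $\CC$, which can be divided out. The constraint surface and
its symplectic form are then independent of $\Lambda$. Near a regular
point they are those of two copies of GR, in the gauge $\pi_a=\CC=0$.
The Hamiltonian (\ref{E}) is exactly linear in $\Lambda^4$. The
nonlinear reduced EoM are therefore those of GR plus a term
proportional to $m_g^2$, and there is no discontinuity. The limit
$c\to1$ is smooth as well, since the analysis of (\ref{action}) never
used $c\neq1$.

This also fixes the size of the interactions. Take $M_1\sim M_2\sim M$
and $c,\omega\sim1$. Solving the constraints order by order around
(\ref{vac}) requires only the inverses of $\Delta$ and of
$\delta_{ij}\Delta+\frac13\de_i\de_j$. Each constraint is homogeneous
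in derivatives, if $\sigma$ is counted as one derivative, and so is
the solution. A vertex with $n$ canonical gravitons of generic momenta
$k$ thus scales as $m_g^2M^{2-n}$ if it comes from $W$, and as
$k^2M^{2-n}$ otherwise. No inverse power of $m_g$ occurs. By tree
level power counting, the strong coupling scale is the Planck mass.

\head{Phenomenology.}
Our matter couples only to $g_1$, so test bodies follow its geodesics.
The mass term acts on them only through the TT stress $Q_1^{ij}$, and
this has strong consequences.

Consider a spherically symmetric solution with a smooth centre, of any
strength and time dependence. Let $b(t,r)$ be the areal radius of
$\g_1$. Being traceless, $Q_1{}^i{}_j/\sqrt{\g_1}$ has the form
$\diag(p,-p/2,-p/2)$, and (\ref{C}) becomes
\be
\de_rp+3\,\frac{\de_rb}{b}\,p=0\,.
\ee
So $p\,b^3$ is independent of $r$, and it vanishes at the centre.
Hence $Q_1^{ij}=0$, which by (\ref{Q}) implies $\ell=0$ and
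$Q_2^{ij}=0$. Then (\ref{u}) gives $u_a=0$, and \emph{both metrics
solve the Einstein equations exactly}. The vacuum exterior of a star
is therefore Schwarzschild at all distances, for any $m_g$.
Conversely, any two GR solutions obeying (\ref{fall}) with conformally
flat maximal slices, such as two static stars, give a solution of
(\ref{eom}) when written in isotropic coordinates.

Without symmetry, consider bound sources with velocities of order
$\epsilon$ in the preferred frame, and no incoming waves. Write
$\g_{a\,ij}=\psi_a^4(\delta_{ij}+\chi_{a\,ij})$ with $\chi_a$
traceless, and fix the common diffs by $\de_j\chi_{1\,ij}=0$. Since
$\CC$ vanishes identically for $\chi_1=\chi_2$, it makes $\chi_2$
transverse too, at leading order. The TT projection of (\ref{eom}) is
then the static limit of (\ref{tensor}) with the usual GR source. This
consists of the matter stress and of terms quadratic in the Newtonian
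potential, so it is $O(\epsilon^4)$. The mass adds a non-negative
matrix to the static kernel $M_1^2k^2\diag(1,\kappa c^2)$, and cannot
increase the norm of its inverse. Thus $\chi_a$ and $Q_a^{ij}$ are
$O(\epsilon^4)$ for any $m_g$. It follows that $U=O(\epsilon^8)$ and,
since $\sigma=O(\epsilon^3)$, that $u=O(\epsilon^7)$.

The post-Newtonian metric~\cite{WILL} requires $\psi$ to order
$\epsilon^2$, $\beta$ to order $\epsilon^3$, and $N$ to order
$\epsilon^4$. These are determined by $\HH=0$, $\PP=0$, the first of
(\ref{eom}), and (\ref{lapse}). To the stated orders $\chi$, $U$ and
$u$ drop out of these equations, just as $\chi$ does in the
conformally flat approximation to GR~\cite{IWM}. Therefore \emph{all
post-Newtonian parameters, including the preferred frame ones, have
their GR values for any graviton mass}. In particular, the leading
periastron advance of weakly gravitating bodies, which
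in~\cite{BCNP} was expected to be modified, is here that of GR.

The mass does affect radiation. Eq.~(\ref{tensor}) retains the
oscillations and the time delays described in~\cite{BCNP}. In
addition, by (\ref{flux}), $E_1$ changes while waves oscillate between
the sectors. Through the elliptic equation (\ref{u}) the $1/r$ tail of
$g_1$ responds instantaneously, at second order in the wave amplitude.

An expanding universe requires replacing $\theta_a$ in (\ref{action})
by $\theta_a-K_a(\phi)$, with given decreasing functions $K_a$. This
selects slices of constant mean curvature, as in cuscuton
models~\cite{CUS}. The primary constraint becomes
$\pi+2M^2\sg\,K=0$. Repeating the steps leading to (\ref{D}), one
finds that $q$ gains a term $K^2/3$ and that $DN$ gains a source
$-\dot K$. The source in (\ref{u}) gains $-KQ/3$, while $\CC$ and $J$
are unchanged. Two spatially flat Friedmann metrics have $\ell=0$ and
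$q=3(\rho+P)/4M^2$, where $P$ is the pressure. For $\rho+P>0$ they
solve the EoM if they solve those of GR, with time labelled by the
Hubble rates through $3H_a=K_a(t)$. At linear order around them $u=0$
and $Q_a^{ij}$ is TT, so scalar and vector perturbations also obey the
GR equations.

Some questions remain open. Our results are classical, and we have not
shown that the coefficient $\frac23$ or the form of $U$ survives
quantum corrections. We have not proved an existence theorem for the
time evolution, nor treated slices with black hole boundaries. We have
not excluded zero modes of $J$ far from both families (i) and (ii).

In conclusion, at the price of a non-propagating clock field, the
oscillating gravitons of the LB phase can be embedded in a nonlinear
theory with four DoF. Its flat vacuum is regular, and it is the unique
state of lowest energy for the given boundary conditions.

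\begin{thebibliography}{99}

\bibitem{PF} M.~Fierz, W.~Pauli,
\emph{Proc.\ Roy.\ Soc.\ Lond.} A {\bf 173} (1939) 211.

\bibitem{DIS} H.~van Dam, M.J.G.~Veltman,
\emph{Nucl.\ Phys.} B {\bf 22} (1970) 397;
V.I.~Zakharov, \emph{JETP Lett.} {\bf 12} (1970) 312.

\bibitem{NGS} N.~Arkani-Hamed, H.~Georgi, M.D.~Schwartz,
\emph{Annals Phys.} {\bf 305} (2003) 96.

\bibitem{BD} D.G.~Boulware, S.~Deser,
\emph{Phys.\ Rev.} D {\bf 6} (1972) 3368.

\bibitem{DRGT} C.~de Rham, G.~Gabadadze, A.J.~Tolley,
\emph{Phys.\ Rev.\ Lett.} {\bf 106} (2011) 231101.

\bibitem{HR} S.F.~Hassan, R.A.~Rosen,
\emph{Phys.\ Rev.\ Lett.} {\bf 108} (2012) 041101;
\emph{JHEP} {\bf 1202} (2012) 126.

\bibitem{REV} C.~de Rham, arXiv:2607.15507.

\bibitem{VOL} M.S.~Volkov, \emph{Phys.\ Rev.} D {\bf 90} (2014) 024028;
\emph{ibid.} 124090.

\bibitem{RUB} V.A.~Rubakov, arXiv:hep-th/0407104;
S.L.~Dubovsky, \emph{JHEP} {\bf 0410} (2004) 076;
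S.L.~Dubovsky, P.G.~Tinyakov, I.I.~Tkachev,
\emph{Phys.\ Rev.\ Lett.} {\bf 94} (2005) 181102.

\bibitem{CNP1} D.~Comelli, F.~Nesti, L.~Pilo, arXiv:1305.0236.

\bibitem{GG} G.~Gabadadze, L.~Grisa,
\emph{Phys.\ Lett.} B {\bf 617} (2005) 124;
L.~Grisa, arXiv:0803.1137.

\bibitem{BCNP} Z.~Berezhiani, D.~Comelli, F.~Nesti, L.~Pilo,
\emph{Phys.\ Rev.\ Lett.} {\bf 99} (2007) 131101.

\bibitem{CNP2} D.~Comelli, F.~Nesti, L.~Pilo, arXiv:1407.4991.

\bibitem{MTMG} A.~De Felice, S.~Mukohyama,
\emph{Phys.\ Lett.} B {\bf 752} (2016) 302.

\bibitem{MTBG} A.~De Felice, F.~Larrouturou, S.~Mukohyama, M.~Oliosi,
arXiv:2012.01073.

\bibitem{BR} J.~Bellor\'in, A.~Restuccia, arXiv:1004.0055;
J.~Bellor\'in, A.~Restuccia, A.~Sotomayor,
\emph{Phys.\ Rev.} D {\bf 87} (2013) 084020.
See also E.~Anderson, J.~Barbour, B.~Foster, N.~\'O~Murchadha,
arXiv:gr-qc/0211022.

\bibitem{ALM} K.~Aoki, C.~Lin, S.~Mukohyama,
\emph{Phys.\ Rev.} D {\bf 98} (2018) 044022;
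Z.-B.~Yao, M.~Oliosi, X.~Gao, S.~Mukohyama, arXiv:2011.00805.

\bibitem{IM} T.~Iwaniec, G.~Martin, \emph{Geometric Function Theory and
Non-linear Analysis} (Oxford University Press, 2001).

\bibitem{GJ} D.~Garfinkle, T.~Jacobson, arXiv:1108.1835.

\bibitem{DK} T.~Damour, I.I.~Kogan,
\emph{Phys.\ Rev.} D {\bf 66} (2002) 104024.

\bibitem{COS} D.~Comelli, M.~Crisostomi, L.~Pilo,
\emph{JHEP} {\bf 1206} (2012) 085;
A.~De Felice, A.E.~G\"umr\"uk\c{c}\"uo\u{g}lu, S.~Mukohyama,
\emph{Phys.\ Rev.\ Lett.} {\bf 109} (2012) 171101.

\bibitem{ELL} Y.~Choquet-Bruhat, D.~Christodoulou,
\emph{Acta Math.} {\bf 146} (1981) 129;
R.B.~Lockhart, R.C.~McOwen, \emph{Acta Math.} {\bf 150} (1983) 125.

\bibitem{SY} L.~Smarr, J.W.~York,
\emph{Phys.\ Rev.} D {\bf 17} (1978) 2529.

\bibitem{COM} D.~Christodoulou, N.~\'O~Murchadha,
\emph{Commun.\ Math.\ Phys.} {\bf 80} (1981) 271.

\bibitem{PMT} R.~Schoen, S.-T.~Yau,
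\emph{Commun.\ Math.\ Phys.} {\bf 65} (1979) 45;
E.~Witten, \emph{ibid.} {\bf 80} (1981) 381;
R.~Bartnik, \emph{Commun.\ Pure Appl.\ Math.} {\bf 39} (1986) 661.

\bibitem{WILL} C.M.~Will, arXiv:gr-qc/0510072.

\bibitem{IWM} J.A.~Isenberg, arXiv:gr-qc/0702113;
J.R.~Wilson, G.J.~Mathews, P.~Marronetti,
\emph{Phys.\ Rev.} D {\bf 54} (1996) 1317.

\bibitem{CUS} N.~Afshordi, D.J.H.~Chung, G.~Geshnizjani,
\emph{Phys.\ Rev.} D {\bf 75} (2007) 083513;
A.~De Felice, A.~Doll, S.~Mukohyama, \emph{JCAP} {\bf 09} (2020) 034.

\end{thebibliography}
\end{document}
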